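\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1}\par\nobreak\smallskip\noindent\ignorespaces}
\title[Rational superintegrable potentials]
{The classification of rational separable superintegrable potentials
and rational dressing chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We classify the planar Schr\"odinger operators that separate in
Cartesian coordinates, have rational potentials and admit an additional
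integral of arbitrary finite order. Each of the two one-dimensional
potentials is obtained by finitely many rational Darboux steps from an
oscillator, inverse-square or linear potential, and we determine which
pairs occur. The oscillator case rests on a classification of the
rational solutions of the periodic dressing chain, or Noumi--Yamada
system of type $A^{(1)}_{N-1}$, for every period $N$. Previous
classifications cover odd $N$ and $N\le6$. We give a necessary and
sufficient condition on the parameters and the exact number of rational
solutions, including all resonant cases.
\end{abstract}
\maketitle
\tableofcontents

\section{The superintegrability problem}
\label{sec:introduction}

In 1965, Fri\v s, Mandrosov, Smorodinsky, Uhl\'\i\v r and Winternitz
began the classification of planar Schr\"odinger operators with more
independent integrals than degrees of freedom \cite{fris}. A basic
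case is that of an operator separating in Cartesian coordinates,
\begin{equation}\label{eq:H}
 H=H_1+H_2,\quad H_s=-\partial_{x_s}^2+U_s(x_s),\quad s=1,2.
\end{equation}
The operator $H_1$ is always an integral. The problem is to find the
pairs $U_1,U_2$ for which there is a further one, with no restriction
on its order. For a survey, see \cite{mpw}.

The problem has been treated one order at a time. Second-order
integrals were classified in \cite{fris} and third-order integrals by
Gravel \cite{gravel}. The so-called exotic potentials were studied in
order four by Marquette, Sajedi and Winternitz \cite{msw4} and in order
five by Abouamal and Winternitz \cite{aw}. In arbitrary order there are
constructions. They include the caged anisotropic oscillator
\cite{ev}, its rational extensions related to exceptional orthogonal
polynomials \cite{mq}, systems assembled from one-dimensional operator
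algebras \cite{msw}, and the families of \cite{elw}. To our knowledge,
no list has been proved complete in arbitrary order, even for rational
potentials.

Ladder operators connect this problem with the periodic dressing chain
of Veselov and Shabat \cite{vs}. The chains of periods three and four
are the fourth and fifth Painlev\'e equations \cite{vs,adler}. The
chain of period $N$ is a form of the Noumi--Yamada system of type
$A^{(1)}_{N-1}$ \cite{ny,takasaki}. For odd $N$, its rational solutions
were classified by G\'omez-Ullate, Grandati and Milson \cite{ggm}.
Their proof shows that the potentials have trivial monodromy and applies
Oblomkov's theorem \cite{oblomkov}; see also \cite{veselov}. For even
$N$ the monodromy need not be trivial. Rational solutions were
constructed in \cite{tsuda,gglm,aglz}. The only classifications known
to us beyond the elementary case $N=2$ are those of Kitaev, Law and
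McLeod for the fifth Painlev\'e equation \cite{klm} and of Matsuda for
$N=6$ \cite{matsuda}.

We solve the superintegrability problem for rational potentials in
every order, and classify the rational dressing chains of every period.

The plan comes from the solution of the Bochner--Krall problem by
Castillo and Shapiro \cite{cs}. There, a commutator identity of
unspecified order leaves only a few growth regimes. A singular point
with noninteger exponent forces a leading coefficient to vanish, so a
degree bound limits the number of such points. What remains is a
Darboux transform of a classical case, and the steps are found by right
division. Section~\ref{sec:one} carries this out for Schr\"odinger
operators. In the oscillator regime we replace the local analysis by a
monodromy argument on a large circle. Three other ingredients are
borrowed. The descent in Lemma~\ref{lem:descent} is modelled on that of
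Duistermaat and Gr\"unbaum \cite{dg}. The divisors of
Section~\ref{sec:proof} extend the Maya diagrams of \cite{ggm,gglm}.
The factorization in Lemma~\ref{lem:intertwiner} is standard; compare
\cite{gfgm}.

Section~\ref{sec:chains} states the classification of dressing chains,
and Section~\ref{sec:proof} proves it. Section~\ref{sec:one} treats one
Schr\"odinger operator, and Section~\ref{sec:plane} treats the operator
\eqref{eq:H}. Section~\ref{sec:remarks} discusses the relation with
bispectrality and the rationality assumption.

\subsection{The classification statement}
Write $\partial=d/dx$ and $L=-\partial^2+V$. Potentials and coefficients
may be complex. Unless they are stated to be rational or formal,
coefficients of differential operators are smooth functions on some
open interval or rectangle free of poles of the potentials.

\topic{Integrals.}
We call \eqref{eq:H} \emph{superintegrable} if some differential
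operator commutes with $H$ but not with $H_1$. Operators commuting with
both are not counted, since they are algebraically dependent on
$H_1,H_2$; see Section~\ref{sec:plane}.

\topic{Darboux steps.}
Suppose that $V=w'+w^2+\mu$, with $\mu\in\C$. The Darboux step with
energy $\mu$ replaces $V$ by $\widetilde V=V-2w'$. The corresponding
operators satisfy
\begin{equation}\label{eq:darboux}
 \widetilde L(\partial-w)=(\partial-w)L,\quad
 L(\partial+w)=(\partial+w)\widetilde L .
\end{equation}
The inverse step is given by $-w$. The step is \emph{rational} if
$w\in\C(x)$. A \emph{rational extension} of $V$ is a potential obtained
from $V$ by finitely many rational steps, possibly none.

\topic{The basic potentials.}
For $\omega,g,c,\xi\in\C$, put
\begin{equation}\label{eq:basic}
 V_{\omega}(x)=\omega^2(x-\xi)^2+\frac{g}{(x-\xi)^2}+c .
\end{equation}
A potential is of \emph{oscillator type}, with frequency $\omega$, if it
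is a rational extension of \eqref{eq:basic} with $\omega\ne0$. Its
leading term at infinity is then $\omega^2x^2$, so the frequency is
determined up to sign. A potential is of \emph{free type} if it is a
polynomial of degree one or a rational extension of \eqref{eq:basic}
with $\omega=0$.

The following statement is proved in Section~\ref{sec:plane}.

\begin{theorem}\label{thm:main}
Let $U_1,U_2$ be rational functions. The operator \eqref{eq:H} is
superintegrable if and only if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Both potentials are of oscillator type, and the ratio of their
frequencies is rational.
\item Both potentials are of free type.
\end{enumerate}
\end{theorem}

\section{Periodic dressing chains}
\label{sec:chains}

\subsection{The chain and its classification}
Let $N\ge1$ and $\Delta\in\C\setminus\{0\}$. Let $(\lambda_j)_{j\in\Z}$
be complex numbers with $\lambda_{j+N}=\lambda_j-\Delta$. The dressing
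chain is the system
\begin{equation}\label{eq:chain}
 (w_j+w_{j+1})'+w_{j+1}^2-w_j^2=\lambda_j-\lambda_{j+1},\quad
 w_{j+N}=w_j .
\end{equation}
With $V_j=w_j'+w_j^2+\lambda_j$, it says that $V_{j+1}=V_j-2w_j'$ and
$V_{j+N}=V_j-\Delta$. The Noumi--Yamada variables are the sums
$w_j+w_{j+1}$. Adding the equations over a period gives
$2\sum_{j=1}^Nw_j'=\Delta$. We remove the freedom of translating $x$ by
always requiring
\begin{equation}\label{eq:sum}
 w_1+\dots+w_N=\Delta x/2 .
\end{equation}

Let $\Theta\subset\C/\Z$ be the set of classes of the numbers
$\lambda_j/\Delta$, and put $r=|\Theta|$. The \emph{multiplicity} of a
class is the number of indices $j\in\{1,\dots,N\}$ that give it.

\begin{theorem}\label{thm:chain}
The number of rational solutions of \eqref{eq:chain}--\eqref{eq:sum}
is as follows.
\begin{enumerate}[label=(\roman*)]
\item If all multiplicities are odd and $\Theta+2/r=\Theta$, there is
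exactly one.
\item If all multiplicities are even and $\Theta+1/r=\Theta$, there are
exactly $2^{N/2-r}$.
\item In every other case there is none.
\end{enumerate}
For every rational solution, the potentials $V_j$ are of oscillator
type with frequency $\Delta/(2k)$, where $k=r$ in {\rm(i)} and $k=2r$
in {\rm(ii)}. Every solution meromorphic at infinity is rational.
\end{theorem}

The proof also constructs the solutions. They are logarithmic
derivatives of quotients of Wronskians of Laguerre functions in (i),
and limits of these in (ii). For odd $N$ only (i) can occur, and
$\Theta$ is then a coset of $\frac1r\Z/\Z$, in agreement with
\cite{ggm}.

\topic{A resonant example.}
Take $N=4$, $\Delta=4$ and $\lambda_1=\dots=\lambda_4$, so that $r=1$.
With $u=x+1/(2x)$ and $v=x-1/(2x)$, the two rational solutions are
$$
 (w_1,w_2,w_3,w_4)=(u,v,-v,v),\quad
 (w_1,w_2,w_3,w_4)=(u,-u,u,v).
$$
Case (ii) extends to all periods the nonuniqueness known for the fifth
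Painlev\'e equation \cite{klm,cd}.

\subsection{Operator and divisor notation}
Every differential operator has a unique expression
$\sum_m(a_m+b_m\partial)L^m$. Its \emph{components} are the polynomials
$$
 a(x,\lambda)=\sum_ma_m(x)\lambda^m,\quad
 b(x,\lambda)=\sum_mb_m(x)\lambda^m .
$$
On solutions of $Ly=\lambda y$ the operator acts as $a+b\partial$.
Primes always denote derivatives in $x$.

A \emph{divisor} is a function $D\colon\C\to\Z$, written
$\sum_\mu D(\mu)[\mu]$. Inequalities between divisors are pointwise.

\section{Proof of the classification of chains}
\label{sec:proof}

Lemmas~\ref{lem:signs}--\ref{lem:capacity} give the necessary
conditions, and Lemma~\ref{lem:states} constructs the solutions.

\subsection{Formal solutions at infinity}

\begin{lemma}\label{lem:signs}
Let $(w_j)$ solve \eqref{eq:chain}--\eqref{eq:sum} in $\C((x^{-1}))$.
There are unique signs $\eps_j=\eps_{j+N}\in\{\pm1\}$ such that
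$$
 k=\eps_1+\dots+\eps_N>0,\quad
 w_j=\eps_j\omega x+O(x^{-1}),\quad \omega=\Delta/(2k).
$$
The signs determine the solution, and each $w_j$ is odd.
\end{lemma}

\begin{proof}
Put $u=w_j+w_{j+1}$ and $v=w_{j+1}-w_j$, so that $u'+uv$ is constant.
If one of $u,v$ has positive degree, the other is therefore
$O(x^{-1})$. By \eqref{eq:sum}, some $w_j$ has positive degree. It
follows that the polynomial parts of all the $w_j$ have the form
$\eps_jW$, with one polynomial $W$. Then $W\sum_{j=1}^N\eps_j=\Delta x/2$.
The sign of $W$ is fixed by requiring $k>0$.

Suppose that two solutions with the same signs first differ in the
terms $\delta_jx^{-m}$, where $m\ge1$. The coefficient of $x^{1-m}$ in
\eqref{eq:chain} gives $\eps_{j+1}\delta_{j+1}=\eps_j\delta_j$. Hence
$\delta_j=\eps_j\delta$ for one number $\delta$, and \eqref{eq:sum}
gives $k\delta=0$. This proves uniqueness. Finally, $(-w_j(-x))$ is a
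solution with the same signs as $(w_j(x))$.
\end{proof}

The substitution $w_j(x)\mapsto tw_j(tx)$ multiplies $\lambda_j$,
$\Delta$ and $\omega$ by $t^2$ and does not change $\Theta$. In the rest
of this section we normalize
$$
 \omega=1,\quad\Delta=2k .
$$

Let $V=x^2+c+O(x^{-2})$ be an even formal series. For each sign $\eps$,
the equation $u'+u^2=V-\lambda$ has a unique formal solution
$$
 u_\eps(x,\lambda)=\eps x+\frac{\rho_\eps(\lambda)}x+\cdots,\quad
 \rho_\eps(\lambda)=\frac{\eps(c-\lambda)-1}2 .
$$
It is odd in $x$. Its coefficients are polynomials in $\lambda$ and in
the coefficients of $V$. It is the logarithmic derivative of a formal
eigenfunction
$$
 \psi_\eps=e^{\eps x^2/2}x^{\rho_\eps}\bigl(1+O(x^{-2})\bigr),
$$
whose last factor is even.

The \emph{step $(\mu,\eps)$} is the Darboux step with
$w=u_\eps(x,\mu)$. It replaces $c$ by $c-2\eps$, and its inverse is the
step $(\mu,-\eps)$. By \eqref{eq:darboux} and comparison of leading
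terms,
\begin{equation}\label{eq:multipliers}
 (\partial-w)\psi_\eps=\tfrac\eps2(\mu-\lambda)\widetilde\psi_\eps,\quad
 (\partial-w)\psi_{-\eps}=-2\eps\widetilde\psi_{-\eps}.
\end{equation}
The divisor of a finite sequence of steps $(\lambda_l,\eps_l)$ is
$\sum_l\eps_l[\lambda_l]$. In a chain, the passage from $V_j$ to
$V_{j+1}$ is the step $(\lambda_j,\eps_j)$.

\begin{lemma}\label{lem:paths}
Apply a finite sequence of steps to $V$.
\begin{enumerate}[label=(\roman*)]
\item The final potential depends only on $V$ and the divisor of the
sequence.
\item Suppose that $V$ and the series $w$ of all the steps converge near
infinity, and that the divisor takes the value $m>0$ at $\mu$. Then the
first $m$ Taylor coefficients of $u_+(x,\lambda)$ at $\lambda=\mu$
converge near infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the product of the factors $\partial-w$, with components
$a,b$. Put $p_\pm(\lambda)=\prod_{\eps_l=\pm1}(\lambda-\lambda_l)$. By
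\eqref{eq:multipliers},
\begin{equation}\label{eq:components}
 a+bu_\pm=p_\pm Y_\pm,\quad
 b=\frac{p_+Y_+-p_-Y_-}{u_+-u_-},
\end{equation}
where $Y_+$, $Y_-$ and $u_+-u_-$ are invertible in
$\C[\lambda]((x^{-1}))$.

For (i), follow one sequence by the inverse of another with the same
divisor. It then suffices to consider divisor zero, that is,
$p_+=p_-=p$. By \eqref{eq:components}, $p$ divides $a$ and $b$, so
$p(L)$ divides $P$ on the right. Both operators have order $2\deg p$
and constant leading coefficients. Thus $P=\pm p(L)$, and the relation
$\widetilde LP=PL$ gives $\widetilde L=L$.

For (ii), let $m_\pm$ be the order of $p_\pm$ at $\mu$, so that
$m=m_+-m_-$. By \eqref{eq:components}, $b$ vanishes at $\lambda=\mu$ to
order exactly $m_-$. Therefore
$$
 u_+\equiv-a/b\pmod{(\lambda-\mu)^m}
$$
in $\C((x^{-1}))[[\lambda-\mu]]$. The coefficients of $a$ and $b$
converge, and so do the Taylor coefficients of their quotient.
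\end{proof}

\subsection{Monodromy and the parameters}
For $\mu_1,\mu_2\in\C$, put
\begin{equation}\label{eq:Lambda}
 \Lambda=\sum_{n\in\Z}\bigl([\mu_1+4n]+[\mu_2+4n]\bigr).
\end{equation}
Each complex number occurs only finitely often among the $\lambda_l$.
We may thus define the divisors
$$
 D_j=\sum_{l<j}\eps_l[\lambda_l],\quad
 D_\infty=\sum_{l\in\Z}\eps_l[\lambda_l].
$$

\begin{lemma}\label{lem:capacity}
If the solution is meromorphic at infinity, there are $\mu_1,\mu_2$
such that
\begin{equation}\label{eq:admissible}
 D_\infty=\Lambda,\quad 0\le D_j\le\Lambda\quad\text{for all }j\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Choose $R$ so that all the $w_j$ are holomorphic for $|x|>R$, and work
on the universal cover of this region. Put $L_j=-\partial^2+V_j$ and
$(\op My)(x)=y(e^{\pi\ii}x)$. Since $V_j$ is even, $\op M$ acts on the
solutions of $L_jy=\lambda y$. It changes the sign of the Wronskian, so
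its determinant is $-1$. If $T_j(\lambda)$ is its trace, then
\begin{equation}\label{eq:CH}
 \op M^2y-T_j(\lambda)\op My-y=0\quad\text{whenever }L_jy=\lambda y.
\end{equation}

The function $T_j$ is entire. Gronwall's inequality along a fixed
half-circle gives $|T_j(\lambda)|\le Ce^{C|\lambda|^{1/2}}$. Since $w_j$
is odd, $\partial-w_j$ anticommutes with $\op M$. For
$\lambda\ne\lambda_j$ it is an isomorphism of solution spaces, so
$T_{j+1}=-T_j$. Also $T_{j+N}(\lambda)=T_j(\lambda+2k)$. Hence
$T_j-T_j(0)$ vanishes on $4k\Z$. By Jensen's formula, a nonzero entire
function with the stated growth has only $O(t^{1/2})$ zeros in
$|\lambda|\le t$. Thus $T_j$ is constant.

Write $V_j=x^2+c_j+O(x^{-2})$ and put
$$
 E_j(\lambda)=T_j+2\ii\cos\frac{\pi(c_j-\lambda)}2 .
$$
Since $c_{j+1}=c_j\pm2$, we have $E_{j+1}=-E_j$. The zero divisor of
$E_j$ is therefore independent of $j$, and it has the form
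\eqref{eq:Lambda}. It is $2k$-periodic, because
$E_{j+N}(\lambda)=E_j(\lambda+2k)$.

We claim that
\begin{equation}\label{eq:blocks}
 D_{j'}-D_j\le\Lambda\quad\text{for }j<j'.
\end{equation}
Suppose that the left side takes the value $m>0$ at $\mu$. Apply
Lemma~\ref{lem:paths}(ii) to the steps leading from $V_j$ to $V_{j'}$.
The formal eigenfunction $\psi_+$ of $L_j$, reduced modulo
$(\lambda-\mu)^m$, is then an analytic solution $y$ of $L_jy=\lambda y$
with values in $\mathcal A=\C[\lambda]/(\lambda-\mu)^m$. Such a solution
is an $\mathcal A$-linear combination of the reductions of two
fundamental solutions that are entire in $\lambda$. It therefore
satisfies \eqref{eq:CH}. On the other hand, $y$ is invertible for large
$x$, and $\op My=\zeta y$ with $\zeta=e^{\pi\ii\rho_+(\lambda)}$. In
$\mathcal A$ we obtain
$$
 0=T_j-\zeta+\zeta^{-1}=T_j-2\ii\sin\pi\rho_+=E_j(\lambda).
$$
Thus $m\le\Lambda(\mu)$, which proves \eqref{eq:blocks}.

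Letting $j\to-\infty$ or $j'\to\infty$ in \eqref{eq:blocks} gives
$$
 D_j\le\Lambda,\quad D_\infty-D_j\le\Lambda,\quad D_\infty\le\Lambda .
$$
Both $D_\infty$ and $\Lambda$ are $2k$-periodic. Modulo $2k$, the sum of
the values of $D_\infty$ is $\eps_1+\dots+\eps_N=k$. The corresponding
sum for $\Lambda$ is also $k$, since $\Lambda$ has two points per
period $4$. Hence $D_\infty=\Lambda$, and then $D_j\ge0$.
\end{proof}

\subsection{Darboux transformations of the oscillator}
Given $\mu_1,\mu_2$, define $c,\alpha$ by $\mu_1=c+2+2\alpha$ and
$\mu_2=c+2-2\alpha$. Put
$$
 V^0=x^2+c+\frac{\alpha^2-1/4}{x^2},\quad
 D^0=\sum_{n\ge0}\bigl([\mu_1+4n]+[\mu_2+4n]\bigr).
$$
A \emph{state} is a divisor $D$ such that $0\le D\le\Lambda$ and $D-D^0$
has finite support. Let $V_D$ be the formal potential obtained from
$V^0$ by steps with divisor $D-D^0$. It is well defined by
Lemma~\ref{lem:paths}(i).

\begin{lemma}\label{lem:states}
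\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $D$ and $D+\eps[\mu]$ are states, the step $(\mu,\eps)$ from
$V_D$ is rational. In particular, every $V_D$ is a rational extension
of $V^0$.
\item Translating a state $D$ by $-4$ replaces $V_D$ by $V_D-4$. If
$\mu_1=\mu_2+2$, the same holds with $2$ in place of $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce labels $f=(s,n)\in\{1,2\}\times\Z$, with energies
$\lambda_f=\mu_s+4n$. Put $\alpha_1=\alpha$ and $\alpha_2=-\alpha$. In
terms of Laguerre polynomials, $-\partial^2+V^0$ has the eigenfunctions
$$
 \phi_f=
 \begin{cases}
 e^{-x^2/2}x^{1/2+\alpha_s}L_n^{(\alpha_s)}(x^2),&n\ge0,\\[4pt]
 e^{x^2/2}x^{1/2-\alpha_s}L_{-n-1}^{(-\alpha_s)}(-x^2),&n<0,
 \end{cases}
$$
with eigenvalues $\lambda_f$. Put $\eps_f=-1$ in the first case and
$\eps_f=1$ in the second. Then $\phi_f$ is a nonzero multiple of
$\psi_{\eps_f}(x,\lambda_f)$.

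For a finite set $F$ of labels, let $V_F$ be the result of applying the
steps $(\lambda_f,\eps_f)$, $f\in F$, to $V^0$. Every state has the form
$D^0+\sum_{f\in F}\eps_f[\lambda_f]$. Two states differing by $[\mu]$
can be represented by sets differing in one label. Since the inverse of
a rational step is rational, it suffices for (i) to show that the step
$(\lambda_f,\eps_f)$ from $V_F$ is rational whenever $f\notin F$.

Suppose first that $\alpha\notin\Z$, so that all the $\lambda_f$ are
distinct. Let $W_F$ be the Wronskian of the functions $\phi_h$,
$h\in F$, with $W_\emptyset=1$. By \eqref{eq:multipliers}, the product
of the factors $\partial-w$ belonging to $F$ kills these functions and
sends $\phi_f$ to a nonzero multiple of the eigenfunction
$\psi_{\eps_f}(x,\lambda_f)$ of $V_F$. This product is monic of order
$|F|$, so it sends $\phi_f$ to $\pm W_{F\cup\{f\}}/W_F$. The step is
therefore given by Crum's formula \cite{crum},
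\begin{equation}\label{eq:crum}
 w=\bigl(\log W_{F\cup\{f\}}-\log W_F\bigr)'.
\end{equation}
The right side is a rational function of $x$ and $\alpha$.

Now fix $c$ and let $\alpha$ be arbitrary. The coefficients of the
formal series $w$ are polynomials in $\alpha$. Write the right side of
\eqref{eq:crum} as $p/q$, with $p,q\in\C[x,\alpha]$ coprime. The
identity $qw=p$ holds coefficientwise for noninteger $\alpha$, hence for
all $\alpha$. If $q(x,\alpha_0)$ were identically zero, then
$\alpha-\alpha_0$ would divide both $q$ and $p$. Thus $w$ is rational in
$x$ for every value of $\alpha$. This proves (i).

For (ii), apply to $V^0$ the two steps
\begin{equation}\label{eq:two-steps}
 w=x+\frac{1/2-\alpha}x,\quad w=x+\frac{\alpha-1/2}x .
\end{equation}
They have sign $+1$ and energies $\mu_1-4$ and $\mu_2-4$, and they lead
to $V^0-4$. This is the assertion for $D^0$. Subtracting $4$ from a
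potential and from all energies does not change the series $w$, so the
assertion for $D$ follows from Lemma~\ref{lem:paths}(i). If
$\mu_1=\mu_2+2$, then $V^0=x^2+c$. In this case use the single step
$w=x$, which has energy $\mu_2-2$ and leads to $V^0-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Consider a solution meromorphic at infinity, and fix $\mu\in\C$. The
number of indices $l\in\Z$ with $\lambda_l=\mu$ is the multiplicity of
the class of $\mu/\Delta$. By \eqref{eq:admissible}, the corresponding
signs, read in increasing order of $l$, form a walk from $0$ to
$\Lambda(\mu)$ that stays in $[0,\Lambda(\mu)]$. In particular, the set
of all the $\lambda_l$ is the support of $\Lambda$. Hence $\Theta$ is
invariant under translation by $4/\Delta=2/k$.

If $\mu_1-\mu_2\notin4\Z$, then $\Lambda=1$ on its support and $r=k$.
Each walk alternates and has odd length. Thus the conditions in (i)
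hold, and there is only one possible sequence of signs.

If $\mu_1-\mu_2\in4\Z$, then $\Lambda=2$ on its support and $k=2r$. Each
walk has even length, say $2p$. Its first and last steps go up, and it
makes $p-1$ excursions from level $1$, each to level $0$ or to level
$2$. There are $2^{p-1}$ such walks. The walks at $\mu$ and at
$\mu-\Delta$ coincide. Thus the conditions in (ii) hold, and there are
$2^{N/2-r}$ possible sequences of signs.

By Lemma~\ref{lem:signs}, this proves (iii) and gives the stated numbers
as upper bounds for the solutions meromorphic at infinity.

Conversely, assume the conditions in (i) or (ii). Define $k$ as in the
statement and normalize $\Delta=2k$. The set of all the $\lambda_l$ is
invariant under translation by $4$ and has $r$ points modulo $2k$. In
(i) it is therefore the union of two cosets $\mu_1+4\Z$ and $\mu_2+4\Z$.
If $k$ is odd, it is also invariant under translation by $2$, and we
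take $\mu_1=\mu_2+2$. In (ii) it is one coset, and we take
$\mu_1=\mu_2$.

Choose any of the sign sequences just described, so that
\eqref{eq:admissible} holds. The divisor $D_j$ agrees with $\Lambda$ at
points with large positive real part and vanishes at points with large
negative real part. It is therefore a state. Put $V_j=V_{D_j}$, and let
$w_j$ be given by the step $(\lambda_j,\eps_j)$ from $V_j$. By
Lemma~\ref{lem:states}(i), $w_j$ is rational and $V_j$ is of oscillator
type. The state $D_{j+N}$ is the translate of $D_j$ by $-2k$, so
Lemma~\ref{lem:states}(ii) gives $V_{j+N}=V_j-2k$. Hence
$w_{j+N}=w_j$, and \eqref{eq:chain} holds. The $w_j$ are odd, which
gives \eqref{eq:sum}. The upper bounds are thus attained by rational
solutions, and all the assertions follow.
\end{proof}

\section{The one-dimensional classification}
\label{sec:one}

Put $\ad_LA=[L,A]$. A \emph{ladder operator} with step $\Delta\ne0$ is a
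nonzero differential operator $A$ such that $\ad_LA=\Delta A$. A
\emph{string operator} is a differential operator $A$ such that
$\ad_LA\ne0$ and $\ad_L^2A=0$.

\begin{theorem}\label{thm:one}
Let $V$ be a rational function.
\begin{enumerate}[label=(\roman*)]
\item The operator $L$ has a ladder operator if and only if $V$ is of
oscillator type. If the frequency is $\omega$, every step belongs to
$2\omega\Z$, and every nonzero element of $4\omega\Z$ is a step.
\item The operator $L$ has a string operator if and only if $V$ is of
free type.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:intertwiner}
Let $V,\widetilde V$ be rational functions.
\begin{enumerate}[label=(\roman*)]
\item A rational Darboux step preserves the existence of a string
operator, and of a ladder operator with a given step.
\item If $\widetilde LP=PL$ for a nonzero operator $P$ with rational
coefficients, then $\widetilde V$ is a rational extension of $V$.
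\end{enumerate}
\end{lemma}

\begin{proof}
The map $A\mapsto(\partial-w)A(\partial+w)$ is injective. By
\eqref{eq:darboux}, it intertwines $\ad_L$ with $\ad_{\widetilde L}$.
This proves (i), after shrinking the interval to avoid the poles of $w$.

For (ii), use induction on the order of $P$. If the order is zero, then
$P$ is constant and $\widetilde V=V$. Otherwise the kernel of $P$ near a
generic point is nonzero, finite-dimensional and invariant under $L$. It
contains some $\phi\ne0$ with $L\phi=\mu\phi$. Right division gives
$P=Q(L-\mu)+a+b\partial$, with rational coefficients. If $a=b=0$, then
$\widetilde LQ=QL$. Otherwise $w=\phi'/\phi=-a/b$ defines a rational
step from $L$ to an operator $L_1$. Then $P=Q_1(\partial-w)$ and
$\widetilde LQ_1=Q_1L_1$. In both cases the induction hypothesis
applies.
\end{proof}

\begin{lemma}\label{lem:string}
If $V$ is rational and $L$ has a string operator, there are
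$b\in\C(x)[\lambda]$ and $f\in\C[\lambda]$ such that
\begin{equation}\label{eq:string}
 \tfrac12b'''+2(\lambda-V)b'-V'b=f(\lambda),
\end{equation}
and $b(\cdot,\mu)$ is not identically zero for any $\mu\in\C$.
\end{lemma}

\begin{proof}
If an operator has components $a,b$, its commutator with $L$ has
components
\begin{equation}\label{eq:ad}
 -a''+2(\lambda-V)b'-V'b,\quad -2a'-b''.
\end{equation}
When the second expression vanishes, the first equals the left side of
\eqref{eq:string}. Let $A$ be a string operator. If the second component
of $\ad_LA$ is nonzero, it solves \eqref{eq:string} with $f=0$. If it is
zero, \eqref{eq:ad} applied to $\ad_LA$ shows that $\ad_LA=f(L)$ for a
nonzero polynomial $f$. The second component of $A$ then solves
\eqref{eq:string} and is nonzero.

Among the nonzero solutions on the given interval, with arbitrary
$f\in\C[\lambda]$, choose $b=\sum_{j=0}^nb_j\lambda^{n-j}$ of least
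degree $n$ in $\lambda$. Put $b_{n+1}=0$, and let $f_j$ be the
coefficient of $\lambda^{n-j}$ in $f$. Equation \eqref{eq:string} says
that $b_0'$ is constant and that
\begin{equation}\label{eq:recursion}
 2b_{j+1}'=\op Rb_j+f_j\quad(0\le j\le n),\quad
 \op R=-\tfrac12\partial^3+2V\partial+V'.
\end{equation}
Thus $b_0$ is a nonzero polynomial of degree at most one, and every
$b_j$ continues analytically along all paths avoiding the poles of $V$.
Continuation along a loop changes $b$ by a solution of smaller degree
with right side zero. By minimality, $b$ is single-valued. Inductively,
$b_{j+1}$ is a single-valued primitive of a rational function, and hence
is rational. If $b(\cdot,\mu)=0$, then $f(\mu)=0$, and division by
$\lambda-\mu$ contradicts minimality.
\end{proof}

Call $g\in\C$ \emph{integral} if $g=m(m+1)$ for an integer $m\ge0$.

\begin{lemma}\label{lem:poles}
Under the hypotheses of Lemma~\ref{lem:string}, the principal part of
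$V$ at each finite pole $a$ is $g_a(x-a)^{-2}$. If $g_a$ is not
integral, then $b_0(a)=0$. In particular, this happens for at most one
pole.
\end{lemma}

\begin{proof}
Put $t=x-a$. Suppose that $V\sim vt^{-p}$, with $p\ge3$. If $b_j$ has
order $e\le1$ at $a$, the leading term of $\op Rb_j$ is a nonzero
multiple of $v(2e-p)t^{e-p-1}$. Then $b_{j+1}$ has order $e-p$. Starting
from $b_0$, we find that $b_{n+1}\ne0$, a contradiction.

We may thus write $V=(\nu^2-\frac14)t^{-2}+vt^{-1}+O(1)$. Then
\begin{equation}\label{eq:indicial}
 \op Rt^e=\tfrac12(e-1)\bigl(4\nu^2-(e-1)^2\bigr)t^{e-3}
 +(2e-1)vt^{e-2}+O(t^{e-1}).
\end{equation}
If $b_0(a)=0$, then $b_0'$ is a nonzero constant. Taking residues in
$2b_1'=(Vb_0)'+b_0'V+f_0$ gives $v=0$.

Otherwise normalize $b_0(a)=1$. By \eqref{eq:recursion} and
\eqref{eq:indicial},
$$
 b_j=\beta_jt^{-2j}+\gamma_jt^{1-2j}+O(t^{2-2j}),
$$
where $\beta_0=1$ and
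$$
 \begin{aligned}
 8(j+1)\beta_{j+1}&=(2j+1)\bigl(4\nu^2-(2j+1)^2\bigr)\beta_j,\\[4pt]
 2(2j+1)\gamma_{j+1}&=4j(\nu^2-j^2)\gamma_j+(4j+1)v\beta_j .
 \end{aligned}
$$
Since $\beta_{n+1}=0$, we have $\nu^2=(m+\frac12)^2$ for an integer $m$
with $0\le m\le n$. Thus $g_a=m(m+1)$. Moreover, $\beta_j>0$ for
$j\le m$ and $\beta_j=0$ for $j>m$. Suppose that $v\ne0$. The second
recursion gives $\gamma_j/v>0$ for $1\le j\le m+1$. For $j\ge m+1$ it
makes $\gamma_{j+1}$ a nonzero multiple of $\gamma_j$. This contradicts
$\gamma_{n+1}=0$.

The last assertion holds because $b_0\ne0$ and $\deg b_0\le1$.
\end{proof}

\begin{lemma}\label{lem:descent}
Under the hypotheses of Lemma~\ref{lem:string}, $V$ is of free type.
\end{lemma}

\begin{proof}
\emph{The unbounded case.}
Suppose that $V\sim vx^d$ at infinity, with $d\ge1$. If some $b_j$ has
degree $e\ge0$ at infinity and $e+d\ge2$, then \eqref{eq:recursion}
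gives $b_{j+1}$ degree $e+d$, because $v(2e+d)\ne0$. Iterating, we would
get $b_{n+1}\ne0$. Hence $d=1$, and all the $b_j$ are bounded at
infinity. In particular, $b_0$ is constant.

For $\mu\in\C$, let $e$ be the degree of $b(x,\mu)$ at infinity. At
$\lambda=\mu$, the leading term of the left side of \eqref{eq:string} is
a nonzero multiple of $v(2e+1)x^e$. So $f(\mu)\ne0$ for every $\mu$, and
$f$ is a nonzero constant. Letting $x\to\infty$ in \eqref{eq:string}
gives $-vb(\infty,\lambda)=f$. The coefficient of $\lambda^n$ on the
left is $-vb_0\ne0$, so $n=0$. Then $V'=-f/b_0$, and $V$ has degree one.

\emph{The bounded case.}
Subtract a constant so that $V(\infty)=0$. By Lemma~\ref{lem:poles},
$$
 V=\sum_a\frac{g_a}{(x-a)^2}.
$$
Let $h(V)$ be the sum of those $g_a$ that are integral. It is a
nonnegative integer, and we use induction on it. If $h(V)=0$, there is
at most one pole, and $V$ has the form \eqref{eq:basic} with $\omega=0$.

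Suppose that $h(V)>0$. If $b_j=O(x)$ at infinity, then
$\op Rb_j=O(x^{-2})$. By \eqref{eq:recursion}, all the $b_j$ are
therefore $O(x)$, and the equation with $j=n$ gives $\op Rb_n=0$. Here
$b_n=b(\cdot,0)\ne0$. Multiplying by $b_n$ and integrating, we obtain
$$
 2b_nb_n''-(b_n')^2-4Vb_n^2=-\kappa^2
$$
for a constant $\kappa$. Hence both rational functions
$w_\pm=(b_n'\pm\kappa)/(2b_n)$ satisfy $w'+w^2=V$. They have only simple
poles, and $w_\pm=\rho_\pm/x+O(x^{-2})$ at infinity. The sum
$\rho_++\rho_-$ is the degree of $b_n$, which is at most one. Choose
$w=w_\pm$ so that $\rho=\rho_\pm$ satisfies
$\operatorname{Re}\rho\le\frac12$.

Let $r_a$ be the residue of $w$ at $a$, so that $g_a=r_a(r_a-1)$. The
Darboux step replaces $g_a$ by $r_a(r_a+1)$. Each of these two numbers
is integral exactly when $r_a\in\Z$. By Lemma~\ref{lem:poles}, at most
one residue is noninteger. Call it $\sigma$, and put $\sigma=0$ if there
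is none. If $\delta$ is the sum of the integer residues, then
$$
 h(\widetilde V)=h(V)+2\delta,\quad\rho=\sigma+\delta .
$$
The coefficient of $x^{-2}$ at infinity in $w'+w^2=V$ gives
$\rho(\rho-1)=\sigma(\sigma-1)+h(V)$, that is,
$$
 \delta(2\rho-1-\delta)=h(V)>0 .
$$
Thus $\delta\ne0$. If $\delta>0$, then $2\rho-1=\delta+h(V)/\delta>0$,
contrary to the choice of $w$. Hence $h(\widetilde V)<h(V)$. The
potential $\widetilde V$ vanishes at infinity and has a string operator,
by Lemma~\ref{lem:intertwiner}(i). The induction hypothesis completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For (i), choose a ladder operator $A=\sum_ja_j\partial^j$ of least order
with the given step $\Delta$. The coefficient of $\partial^{j+1}$ in
$[L,A]=\Delta A$ expresses $a_j'$ as a differential polynomial in $V$
and the $a_l$ with $l>j$. So the leading coefficient is constant, and
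all coefficients continue analytically along paths avoiding the poles of
$V$. Continuation along a loop changes $A$ by a solution of smaller
order, which must be zero. As in Lemma~\ref{lem:string}, the
coefficients are therefore rational.

We have $(L-\Delta)A=AL$. By Lemma~\ref{lem:intertwiner}(ii), some
sequence of $N\ge1$ rational steps leads from $V$ to $V-\Delta$.
Repeating it periodically gives a rational solution of
\eqref{eq:chain}. After a translation, Theorem~\ref{thm:chain} shows
that $V$ is of oscillator type and that $\Delta=2k\omega$ for an
integer $k$.

Conversely, after scaling and translation, the two steps
\eqref{eq:two-steps} give a second-order ladder operator with step
$4\omega$ for the potential \eqref{eq:basic}. Its powers and their
formal adjoints realize every nonzero element of $4\omega\Z$.
Lemma~\ref{lem:intertwiner}(i) transfers them to all rational
extensions.

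In (ii), necessity is Lemma~\ref{lem:descent}. If $V$ has degree one,
then $[L,\partial]=-V'$ is a nonzero constant. For the potential
\eqref{eq:basic} with $\omega=0$, we have $[L,(x-\xi)\partial]=2(L-c)$.
These are string operators, and Lemma~\ref{lem:intertwiner}(i) gives the
remaining cases.
\end{proof}

\section{The planar case}
\label{sec:plane}

The reduction to one dimension does not require rationality. Its
sufficiency part is the construction used in \cite{msw}.

\begin{lemma}\label{lem:reduction}
Let $U_1,U_2$ be smooth functions on open intervals. The operator
\eqref{eq:H} is superintegrable if and only if $H_1,H_2$ have ladder
operators with opposite steps, or both have string operators.
\end{lemma}

\begin{proof}
Suppose that $X=\sum f_{ij}\partial_{x_1}^i\partial_{x_2}^j$ commutes
with $H$ on a rectangle. Call a function \emph{split} if it is a finite
sum of products $p(x_1)q(x_2)$. Derivatives and products of split
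functions are split. If $\partial_{x_1}f$ is split, then so is $f$,
since the constant of integration is a function of $x_2$.

The coefficient of $\partial_{x_1}^{i+1}\partial_{x_2}^j$ in $[H,X]=0$
expresses
$$
 \partial_{x_1}f_{ij}+\partial_{x_2}f_{i+1,j-1}
$$
as a differential polynomial in $U_1$, $U_2$ and the $f_{i'j'}$ with
$i'+j'>i+j$. Here $f_{i+1,-1}=0$. Use descending induction on $i+j$
and, for fixed $i+j$, ascending induction on $j$. It follows that every
$f_{ij}$ is split.

We can therefore write $X=\sum_{s=1}^mA_sB_s$, where the $A_s$ act in
$x_1$, the $B_s$ act in $x_2$, and each family is linearly independent.
The commutation relation becomes
$$
 \sum_s[H_1,A_s]B_s=-\sum_sA_s[H_2,B_s].
$$
By independence, there is a constant matrix $C$ such that
$$
 [H_1,A_s]=\sum_tC_{ts}A_t,\quad [H_2,B_t]=-\sum_sC_{ts}B_s .
$$
The operator $X$ commutes with $H_1$ exactly when $C=0$. If $C$ has an
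eigenvalue $\Delta\ne0$, eigenvectors of $C$ and of its transpose give
ladder operators with steps $\Delta$ and $-\Delta$. If $C$ is nilpotent
and nonzero, then $C$ and its transpose have Jordan blocks of size at
least two. These give string operators for $H_1$ and $H_2$.

Conversely, if $A,B$ are ladder operators for $H_1,H_2$ with opposite
steps, take $X=AB$. If they are string operators, take
$$
 X=A[H_2,B]-[H_1,A]B .
$$
In both cases $[H,X]=0$ and $[H_1,X]\ne0$.
\end{proof}

When $C=0$, the $A_s$ commute with $H_1$ and the $B_s$ commute with
$H_2$. By the Burchnall--Chaundy theorem \cite{bc}, $X$ is then
algebraically dependent on $H_1,H_2$. This explains the convention of
Section~\ref{sec:introduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:reduction}. By Theorem~\ref{thm:one}(ii), both
operators have string operators exactly in case (ii). Suppose that they
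have ladder operators with steps $\pm\Delta$. By
Theorem~\ref{thm:one}(i), both potentials are of oscillator type, and
their frequencies satisfy
$0\ne\Delta\in2\omega_1\Z\cap2\omega_2\Z$. Thus $\omega_1/\omega_2$ is
rational. Conversely, if this ratio is rational, choose a nonzero
$\Delta\in4\omega_1\Z\cap4\omega_2\Z$. Theorem~\ref{thm:one}(i) supplies
ladder operators with steps $\Delta$ and $-\Delta$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

The descent in Lemma~\ref{lem:descent} uses only steps at the energy
$V(\infty)$. Start from $(\nu^2-\frac14)x^{-2}$. If $2\nu\notin\Z$,
rational steps at zero energy only change $\nu$ by integers. If
$2\nu\in\Z$, this potential is itself obtained by such steps from $0$ or
from $-1/(4x^2)$. Up to a translation and an additive constant, the
potentials of free type are therefore the linear potentials, the
inverse-square potentials, and the zero-energy rational extensions of
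$0$ and $-1/(4x^2)$. This is the list of bispectral potentials of
Duistermaat and Gr\"unbaum \cite{dg}. Thus two rational potentials,
neither of oscillator type, form a superintegrable pair exactly when
both are bispectral.

Rationality is essential in Theorem~\ref{thm:main}. Gravel's third-order
list already contains potentials given by Painlev\'e transcendents
\cite{gravel}. Lemma~\ref{lem:reduction} applies to such potentials and
reduces the smooth problem, in every order, to ladder and string
operators. We do not prove that the resulting nonlinear equations always
have the Painlev\'e property, as conjectured in \cite{mw}. Nor do we
determine the least order of an additional integral for a given pair of
potentials.

\end{document}
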